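\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

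\title[A gap theorem for Hausdorff--Young constants]{A gap theorem and sharp Hausdorff--Young constants for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Hausdorff--Young constant of a locally compact quantum group with trivial scaling group, in particular of any Kac algebra, is either one or smaller than one by an amount depending only on $p$.
It is one exactly when there is a group-like projection with finite Haar weight.
This extends Fournier's theorem to quantum groups.
We also compute the constant for a class of bicrossed products of solvable Lie groups that contains Kahng's quantum groups, and we give a quantum group that contains $\R$ and has constant one.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<2$ and $p'=p/(p-1)$.
Babenko \cite{Bab} and Beckner \cite{Bec} showed that the Hausdorff--Young constant of $\R$ is
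\[
 B_p=\bigl(p^{1/p}/{p'}^{1/p'}\bigr)^{1/2}<1 .
\]
For unimodular groups, Russo \cite{Rus} described the cases of equality with constant one.
Fournier \cite{Fou} proved that the constant is one only if there is a compact open subgroup, and that otherwise it is bounded away from one, uniformly over all such groups.
Qiu and Xiong \cite{QX} recently found the constants of quantum Euclidean spaces and Heisenberg groups, and Wu and Yang \cite{WYLie} treated completely solvable and semisimple Lie groups.
For a locally compact quantum group $\G$, Cooney \cite{Coo} and Caspers \cite{Cas} proved that the constant $C_p(\G)$ is at most one.
Liu, Wang, and Wu \cite{LWW} showed that it equals one when there is a group-like projection with finite Haar weight.

The closest earlier work is that of Wu and Yang \cite{WY}, who examined four families without such a projection.
They obtained $C_p=B_p^{2n+1}$ for Kahng's skew-matrix quantum groups, and $C_p=1$ for $E_q(2)$, the real quantum $az+b$, and the extended $SU_q(1,1)$.
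Thus Fournier's criterion holds for the first family and fails for the other three.
Exact equality in the inequality with constant one is studied in \cite{LW} and \cite[Section 4]{WYSc}, but a description of extremizers does not decide whether $C_p(\G)=1$.

Our main result (Theorem \ref{thm:gap}) shows that the criterion can fail only through the scaling group.
Put
\[
 \vartheta_p=\min\{2/p-1,\;2-2/p\}.
\]
There is an absolute constant $c>0$ such that every $\G$ with trivial scaling group satisfies
\[
 C_p(\G)=1\qquad\text{or}\qquad C_p(\G)\le 1-c\,\vartheta_p ,
\]
and the first case occurs if and only if $\G$ has a group-like projection with finite Haar weight.
We assume neither unimodularity nor traciality.
The three $q$-deformations above show that the hypothesis on the scaling group cannot be omitted.

We next extend the exact value in \cite[Theorem 6.3]{WY}.
For bicrossed products of two simply connected unimodular solvable Lie groups $\Gamma$ and $N$, with smooth cocycles and with only $\Gamma$ acting, the constant is $B_p^{\dim\Gamma+\dim N}$ (Theorem \ref{thm:solv}).
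When both groups act, the behaviour can be quite different: the Baaj--Skandalis bicrossed product of two copies of $\R^\times$ has constant one (Theorem \ref{thm:axb}).

The main step is a dimension-free stability theorem for the equation $W(\xi\otimes\xi)=\xi\otimes\xi$, where $W$ is the multiplicative unitary.
In finite dimensions its solutions give the pre-subgroups of Baaj, Blanchard, and Skandalis \cite{BBS}.
We solve it by an iteration.
The idea of improving an approximate solution by repeated averaging comes from the stability theory of representations \cite{Kaz}, and a different iteration with biprojections as limits is the block map of Jiang, Liu, and Wu \cite{JLW}.
We do not determine the best size of the gap.

Section 2 fixes the notation.
Section 3 relates near-extremizers to the multiplicative unitary for an arbitrary quantum group.
Section 4 proves the gap theorem.
Sections 5 and 6 treat the bicrossed products.

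\section{Preliminaries}

\subsection{Locally compact quantum groups}

The facts in this subsection are from \cite{KV,KVvN}.
Let $\G=(\cM,\Delta)$ have left Haar weight $\varphi$, with GNS map $\Lambda:\mathfrak n_\varphi\to\cH$, modular group $\sigma$, and modular conjugation $J$.
Objects belonging to the dual $\wh\G$ carry a hat, and the bidual is $\G$.
Inner products are linear in the first variable.
We put $\omega_{\zeta,\zeta'}=\langle\,\cdot\,\zeta,\zeta'\rangle$, $\omega_\zeta=\omega_{\zeta,\zeta}$, and $\overline\omega(x)=\overline{\omega(x^*)}$.
We shall use $xJ\Lambda(y)=JyJ\Lambda(x)$ for $x,y\in\mathfrak n_\varphi$.

The unitary $W\in\cM\overline\otimes\wh\cM$ is given by $W^*(\Lambda(x)\otimes\Lambda(y))=(\Lambda\otimes\Lambda)(\Delta(y)(x\otimes1))$.
With $\Sigma$ the flip,
\begin{gather*}
 \Delta(x)=W^*(1\otimes x)W,\qquad W_{12}W_{13}W_{23}=W_{23}W_{12},\\
 (\id\otimes\wh\Delta)(W)=W_{13}W_{12},\qquad \wh W=\Sigma W^*\Sigma .
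\end{gather*}
The map $\lambda(\omega)=(\omega\otimes\id)(W)$ is an injective contractive homomorphism on the convolution algebra $\cM_*$, and
\begin{equation}\label{eq:conv}
 \lambda(\omega)^*\Lambda(x)=\Lambda\bigl((\overline\omega\otimes\id)\Delta(x)\bigr).
\end{equation}
It extends to $C_0(\G)^*$, in which $\cM_*$ is an ideal.
Let $\cI\subset\cM_*$ be the dense space of those $\omega$ for which there is a vector $\Lambda_*(\omega)$ with $\omega(x^*)=\langle\Lambda_*(\omega),\Lambda(x)\rangle$ for $x\in\mathfrak n_\varphi$.
Then $\wh\Lambda(\lambda(\omega))=\Lambda_*(\omega)$.
Consequently
\begin{equation}\label{eq:planch}
 (\omega\otimes\overline{\omega'})(W)=\langle\Lambda_*(\omega),\wh\Lambda_*(\omega')\rangle
 \qquad(\omega\in\cI,\ \omega'\in\wh\cI).
\end{equation}

The antipode $S=R\tau_{-i/2}$ sends $(\id\otimes\omega)(W)$ to $(\id\otimes\omega)(W^*)$, and $S^2=\tau_{-i}$.
The unitary antipode $R$ and the scaling group $\tau$ satisfy
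\begin{gather*}
 R(x)=\wh Jx^*\wh J,\qquad \wh R(y)=Jy^*J,\qquad \Delta^{\mathrm{op}}R=(R\otimes R)\Delta,\\
 (R\otimes\wh R)(W)=(\tau_t\otimes\wh\tau_t)(W)=W,\qquad \Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta .
\end{gather*}
The modular element $\delta$ satisfies $\varphi R=\varphi_\delta$, $R(\delta)=\delta^{-1}$, and $\Delta(\delta^{it})=\delta^{it}\otimes\delta^{it}$.
Moreover
\begin{equation}\label{eq:dualmod}
 R\sigma_{-t}R=\delta^{it}\sigma_t(\cdot)\delta^{-it},\qquad
 \wh\sigma_t(\lambda(\omega))=\lambda\bigl(\omega(\delta^{-it}\tau_{-t}(\cdot))\bigr).
\end{equation}
We write $E=\mathbf 1_{\{1\}}(\delta)$.

\subsection{Fourier transform}

We use the spatial spaces $L^p(\cM)$ and write $d$ for the spatial derivative of $\varphi$.
Thus $L^1(\cM)=\cM_*$, and $L^2(\cM)=\cH$ with $\Lambda(x)=xd^{1/2}$.
The product $\zeta\zeta'^*$ of two vectors is the functional $\omega_{\zeta,\zeta'}$.
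Let $\cT$ be the Tomita algebra and let $\cT^2$ be the span of its products.
By \cite{Cas}, the formula
\[
 \F_p(xd^{1/p})=\lambda(x\varphi)\wh d^{\,1/p'},\qquad x\in\cT^2,\quad x\varphi=\varphi(\,\cdot\,x),
\]
defines a contraction $\F_p:L^p(\cM)\to L^{p'}(\wh\cM)$, whose norm is $C_p(\G)$.
For the sesquilinear duality between $L^{p'}(\wh\cM)$ and $L^p(\wh\cM)$,
\begin{equation}\label{eq:pair}
 \langle\F_p(xd^{1/p}),y\wh d^{\,1/p}\rangle
 =(x\varphi\otimes\overline{y\wh\varphi})(W)=\langle\Lambda(x),\wh\Lambda(y)\rangle
 \qquad(x\in\cT^2,\ y\in\wh\cT^2).
\end{equation}

\subsection{Group-like projections}

A nonzero projection $P\in\cM$ is group-like if $\Delta(P)(1\otimes P)=P\otimes P$.
If also $\varphi(P)<\infty$, then $Pd^{1/p}$ gives equality in the Hausdorff--Young inequality with constant one \cite[Section 4]{LWW}.

For $\eps\ge0$, an \emph{$\eps$-triple} for $\G$ is a triple $(\eta,\alpha,\beta)$ of unit vectors in $\cH$ with
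\[
 \norm{W(\eta\otimes\beta)-\alpha\otimes\eta}\le\eps .
\]
It is essential that $\eta$ occurs twice.
In this situation $(\eta,\beta,\alpha)$ is an $\eps$-triple for $\wh\G$.
Since $\Delta(x)=W^*(1\otimes x)W$, the vector states on $\cM$ satisfy
\begin{equation}\label{eq:absorb}
 \norm{\omega_\eta*\omega_\beta-\omega_\eta}\le2\eps .
\end{equation}

\section{Near-extremizers and the multiplicative unitary}

Throughout this section $\G$ is an arbitrary locally compact quantum group.

\subsection{From near-extremizers to triples}

\begin{proposition}\label{prop:triple}
Let $\eps\ge0$.
Suppose that $x\in L^p(\cM)$ satisfies $\norm x_p=1$ and $\norm{\F_px}_{p'}\ge1-\vartheta_p\eps^2/4$.
Then $\G$ has an $\eps$-triple.
\end{proposition}

\begin{proof}
Choose a unit element $y\in L^p(\wh\cM)$ with $\langle\F_px,y\rangle=\norm{\F_px}_{p'}$.
Write $x=vh^{1/p}$, where $h$ is the density of a normal state and $v^*v$ is its support.
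Let $u_t=h^{it}d^{-it}\in\cM$ be the Connes cocycle, so that $u_tu_t^*=v^*v$.
Then
\[
 \eta_t=vh^{1/2}u_t,\qquad \alpha_t=u_t^*h^{1/2}u_t
\]
are unit vectors, continuous in $t$, and $\eta_t\alpha_t^*=vhu_t$.
Let $\eta'_t$ and $\beta_t$ be the vectors obtained in the same way from $y$ and $\wh\cM$.

\emph{An analytic family.}
Take a net $(e_j)$ in $\cT$ such that, for each complex $z$, the net $\sigma_z(e_j)$ is bounded and tends to $1$ strongly$^*$.
Such a net is obtained by Gaussian smoothing; see \cite[Lemma 9]{Terp}.
Let $\nabla_h$ be the modular operator of $h$ relative to $\varphi$.
For $a\in\mathfrak n_\varphi$ and $0\le s\le1/2$ we have $\nabla_h^{s}\Lambda(a)=h^{s}ad^{1/2-s}$, and $\nabla_h^{it}\zeta=h^{it}\zeta d^{-it}$ for $\zeta\in\cH$.
On the strip $1/2\le\operatorname{Re}z\le1$, define
\[
 F_j(z)=vh^{1/2}\cdot\nabla_h^{z-1/2}\Lambda(\sigma_{iz}(e_j))\in L^1(\cM).
\]
The map $z\mapsto\Lambda(\sigma_{iz}(e_j))$ is entire, and bounded on the strip, for the graph norm of $\nabla_h^{1/2}$.
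Hence $F_j$ is bounded, continuous, and analytic in the interior.
Its values include
\begin{align*}
 F_j(\tfrac12+it)&=vh^{1/2}\cdot\Lambda(u_t\sigma_{i/2}(e_j)),\\
 F_j(1+it)&=\eta_t\alpha_t^*\,\sigma_i(e_j),\\
 F_j(1/p)&=x\cdot\sigma_{i/p}(e_j)d^{1/p'} .
\end{align*}
The first of these belongs to $\cI$, and its image under $\Lambda_*$ is $\eta_t\sigma_{i/2}(e_j)$.

Define $G_j$ in the same way from $y$ and a net $(\wh e_j)$, using a common index set.
The function
\[
 f_j(z)=\bigl(F_j(z)\otimes\overline{G_j(\overline z)}\bigr)(W)
\]
is bounded and analytic, and
\[
 f_j(1/p)=\bigl\langle\F_p(x\sigma_{i/p}(e_j)),\,y\,\wh\sigma_{i/p}(\wh e_j)\bigr\rangle .
\]
Indeed, for $x\in\cT^2d^{1/p}$ and $y\in\wh\cT^2\wh d^{\,1/p}$ this is \eqref{eq:pair}, and both sides are continuous in $x$ and $y$ by H\"older's inequality.
Thus $f_j(1/p)\to\norm{\F_px}_{p'}$.
The boundary values of $f_j$ are uniformly bounded.
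By \eqref{eq:planch} and the formulas above, they converge locally uniformly to
\[
 g_0(t)=\langle\eta_t,\eta'_{-t}\rangle
 \qquad\text{and}\qquad
 g_1(t)=\langle W(\eta_t\otimes\beta_{-t}),\alpha_t\otimes\eta'_{-t}\rangle
\]
on the left and right boundary lines, respectively.

\emph{Choice of $t$.}
The Poisson formula now gives
\[
 \norm{\F_px}_{p'}\le\int_\R|g_0|k_0\,dt+\int_\R|g_1|k_1\,dt,
\]
where $k_0$ and $k_1$ are the harmonic densities of the two lines at $1/p$.
Their masses are $2-2/p$ and $2/p-1$.
With $\theta=2/p-1$, they are the same constant multiple of $(\cosh2\pi t\mp\cos\pi\theta)^{-1}$.
So one dominates the other, and $\int\min(k_0,k_1)\,dt=\vartheta_p$.
Since $|g_0|,|g_1|\le1$, there is a $t$ with
\[
 (1-|g_0(t)|)+(1-|g_1(t)|)\le\eps^2/4 .
\]
Multiply $\eta'_{-t}$ and then $\alpha_t$ by phases so that $g_0(t),g_1(t)\ge0$.
Then
\[
 \norm{W(\eta_t\otimes\beta_{-t})-\alpha_t\otimes\eta_t}
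 \le\sqrt{2-2g_1(t)}+\sqrt{2-2g_0(t)}\le\eps. \qedhere
\]
\end{proof}

\subsection{Exact triples}

The correspondence between normal idempotent states and group-like projections with finite Haar weight is known; see \cite[Section 4]{KS}.
We need an approximate form of one direction.
A \emph{group-like flow} in $\cM$ is a strongly continuous unitary group $(u_t)_{t\in\R}$ in $\cM$ with $\Delta(u_t)=u_t\otimes u_t$.

\begin{lemma}\label{lem:idem}
Let $\rho$ be a normal state on $\cM$.
\begin{enumerate}
\item Suppose that $\norm{\rho*\rho-\rho}\le\eps<1/4$.
If $F$ is the projection onto the fixed vectors of a group-like flow in $\cM$, then $\rho(F)\ge1-2\eps$.
\item Suppose that $Q\in\wh\cM$ is a $\wh\sigma$-invariant projection and $\kappa=\norm{\lambda(\rho)-Q}<1/2$.
Then
\[
 \wh\varphi(Q)<\infty,\qquad \norm{(1-\wh\Delta(Q))(Q\otimes Q)}\le4\sqrt\kappa .
\]
If $\kappa=0$, then $Q$ is group-like.
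\end{enumerate}
\end{lemma}

\begin{proof}
(1) The continuous function $f(t)=\rho(u_t)$ satisfies $f(0)=1$ and $|f|\,|1-f|\le\eps$.
Hence $|f|$ never equals $1/2$.
Therefore $|f|>1/2$ and $|1-f|\le2\eps$.
Average over $t$ and apply the mean ergodic theorem.

(2) Choose $\omega\in\cI$ so that $y=\lambda(\omega)$ satisfies $\norm{y-Q}<1/2$.
Then $Q\le4Qy^*yQ$.
As $Q$ is in the centralizer, $\wh\varphi(Q)\le4\wh\varphi(y^*y)<\infty$.

Write $\rho=\omega_\zeta$.
For $\eta\in Q\cH$,
\[
 \norm{(W-1)(\zeta\otimes\eta)}^2=2\operatorname{Re}\langle(1-\lambda(\rho))\eta,\eta\rangle\le2\kappa\norm\eta^2 .
\]
So $W_{13}W_{12}-1$ has norm at most $2\sqrt{2\kappa}$ on $\zeta\otimes Q\cH\otimes Q\cH$.
Slicing the first leg gives $\|(1-\wh\Delta(\lambda(\rho)))(Q\otimes Q)\|\le2\sqrt{2\kappa}$, and the estimate follows.

If $\kappa=0$, then $Q\ne0$ and $W^*$ fixes $\zeta\otimes Q\cH$ pointwise.
Hence
\[
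 \wh\Delta(Q)(1\otimes Q)=(\omega_\zeta\otimes\id\otimes\id)(W_{12}^*W_{13}^*)(1\otimes Q)=Q\otimes Q. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:exact}
Suppose that $\G$ has a $0$-triple.
Then each of $\cM$ and $\wh\cM$ has a normal idempotent state and a group-like projection with finite Haar weight.
\end{proposition}

\begin{proof}
By \eqref{eq:absorb} there are normal states with $\mu*\rho=\mu$.
Put $\rho_n=\frac1n\sum_{k=1}^n\rho^{*k}$.
Then $\lambda(\rho_n)$ converges strongly to the projection $Q$ onto the fixed vectors of $\lambda(\rho)$.
Since $\lambda(\mu)Q=\lambda(\mu)\ne0$, we have $Q\ne0$.
Let $\rho_\infty$ be a weak$^*$ cluster point of $(\rho_n)$ in $C_0(\G)^*$.
The functional $\omega=\rho*\rho_\infty$ is normal, positive, and of norm at most one, and $\lambda(\omega)=Q$.
Thus $\omega$ is a normal idempotent state.

Because $Q=(\omega\otimes\id)(W)=(\omega\otimes\id)(W^*)$, we have $\wh S(Q)=Q$.
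Hence $\wh\tau_{-i}(Q)=Q$, which implies that $Q$ is $\wh\tau$-invariant and that $\omega\tau_t=\omega$.
Lemma \ref{lem:idem}(1) gives $\omega(E)=1$.
By \eqref{eq:dualmod}, $Q$ is $\wh\sigma$-invariant.
Lemma \ref{lem:idem}(2) now shows that $Q$ is group-like with finite Haar weight.
Since $\wh\G$ also has a $0$-triple, the remaining assertions follow by duality.
\end{proof}

\begin{corollary}\label{cor:absence}
A nonzero $x$ with $\norm{\F_px}_{p'}=\norm x_p$ exists if and only if $\G$ has a group-like projection with finite Haar weight.
There is no such projection if $\cM$ or $\wh\cM$ contains a group-like flow without nonzero fixed vectors.
\end{corollary}

\begin{proof}
Combine Propositions \ref{prop:triple} and \ref{prop:exact} with Lemma \ref{lem:idem}(1).
\end{proof}

We claim no novelty for the first statement; compare \cite{LW,WYSc}.

\section{Quantum groups with trivial scaling group}

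In this section $\tau_t=\id$ for all $t$.
The same is then true of $\wh\G$, so every statement below also applies to the dual.

\subsection{Background}

The scaling constant is one.
Therefore $J\wh J=\wh JJ$ and $\sigma_t(E)=E=R(E)$.
Since $S=R$, we have $\lambda(\mu)^*=\lambda(\mu R)=\wh R(\lambda(\mu))$ for every normal state $\mu$.
Writing out $S=R$ on slices of $W$ gives the identity on which this section rests:
\begin{equation}\label{eq:transpose}
 \langle W(\zeta_1\otimes\zeta_2),\zeta_3\otimes\zeta_4\rangle
 =\langle W^*(\wh J\zeta_3\otimes\zeta_2),\wh J\zeta_1\otimes\zeta_4\rangle .
\end{equation}

Let $P$ be a $\sigma$-invariant projection with $0<\varphi(P)<\infty$.
Put
\[
 \xi_P=\varphi(P)^{-1/2}\Lambda(P),\qquad \mu_P=\omega_{\xi_P},\qquad
 \eps(P)=\norm{W(\xi_P\otimes\xi_P)-\xi_P\otimes\xi_P}.
\]
Right multiplication by $P$ is the projection $P'=JPJ$.
The definition of $W$ therefore gives
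\begin{equation}\label{eq:right}
 (1\otimes P')W^*(\eta\otimes\xi_P)=\Delta(P)(\eta\otimes\xi_P)\qquad(\eta\in\cH).
\end{equation}
In particular,
\begin{equation}\label{eq:defect}
 \eps(P)^2=2(\mu_P\otimes\mu_P)(1-\Delta(P)).
\end{equation}
We call $P$ \emph{admissible} if, in addition, $R(P)=P$ and $P\le E$.
In that case $\mu_PR=\mu_P$, because $\varphi R=\varphi_\delta$ and $\delta P=P$.

\subsection{Stability}

\begin{lemma}\label{lem:step}
Suppose that $P$ is admissible and $\eps=\eps(P)\le1/200$.
Put
\[
 b=(\mu_P\otimes\id)\Delta(P),\qquad P_1=\mathbf 1_{[1/2,1]}(b).
\]
Then $P_1$ is admissible, and
\[
 \eps(P_1)\le7\eps^{3/2}\le\eps/2,\qquad \norm{\xi_{P_1}-\xi_P}\le3\eps .
\]
\end{lemma}

\begin{proof}
Rescaling $\varphi$ changes none of the objects in the statement, so we assume that $\varphi(P)=1$.
Write $\xi=\xi_P$, $\mu=\mu_P$, and $T=\lambda(\mu)$.
Then $T=T^*=JTJ$ and $\wh\Lambda(T)=\xi$.
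By \eqref{eq:dualmod}, $T$ is $\wh\sigma$-invariant.
Hence $\wh J\xi=\xi=J\xi$.

\emph{The convolution square.}
By \eqref{eq:right}, $(\id\otimes\omega_\xi)(W^*)=(\id\otimes\mu)\Delta(P)$.
This operator is positive, so it equals $(\id\otimes\omega_\xi)(W)$ and is fixed by $S=R$.
Its image under $R$ is $b$.
Thus
\[
 b=R(b)=(\id\otimes\omega_\xi)(W),\qquad 0\le b\le1 .
\]
From the definition of $b$ we also obtain $\sigma_t(b)=b$, $\delta^{it}b=b$, and $\varphi(b)=1$.
By \eqref{eq:conv}, $\Lambda(b)=T\xi$.
Consequently $\norm{\Lambda(b)-\xi}\le\eps$ and
\[
 \varphi(b^2)\ge|\langle T\xi,\xi\rangle|^2=(1-\eps^2/2)^2,
 \qquad\text{so}\qquad \varphi(b-b^2)\le\eps^2 .
\]
The pentagon equation gives
\[
 b^2=(\id\otimes\omega_{\xi\otimes\xi})(W_{12}W_{13})
    =(\id\otimes\omega_{W^*(\xi\otimes\xi)})(W_{12}),
\]
and therefore $\norm{b-b^2}\le2\eps$.
Since $|b-P_1|\le2(b-b^2)$, we conclude that
\begin{equation}\label{eq:round}
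 \norm{b-P_1}\le4\eps,\qquad \varphi(|b-P_1|)\le2\eps^2,\qquad
 \norm{\Lambda(b)-\Lambda(P_1)}\le\sqrt8\,\eps^{3/2}.
\end{equation}
In particular $|\varphi(P_1)-1|\le2\eps^2$, and $P_1$ is admissible.
Moreover
\[
 \norm{\xi_{P_1}-\xi}\le2\norm{\Lambda(P_1)-\xi}\le3\eps .
\]

\emph{Two operators of almost rank one.}
Let $T'=\wh JT\wh J\in\wh\cM'$, and let $\Pi$ be the projection onto $\mathbb C\xi$.
For $y\in\mathfrak n_{\wh\varphi}$ we have $T'\wh\Lambda(y)=y\wh J\wh\Lambda(T)=y\xi$.
Taking $y=T$ gives $T'\xi=\Lambda(b)$.

For $\zeta\in\cH$, the functional $\omega_{\zeta,\xi}$ belongs to $\cI$, and $\Lambda_*(\omega_{\zeta,\xi})=P'\zeta$.
Taking $y=\lambda(\omega_{\zeta,\xi})$ and using \eqref{eq:transpose}, we find
\[
 \langle T'P'\zeta,\zeta'\rangle
 =\langle W(\zeta\otimes\xi),\xi\otimes\zeta'\rangle
 =\langle W^*(\xi\otimes\xi),\wh J\zeta\otimes\zeta'\rangle .
\]
Also $\langle\Pi\zeta,\zeta'\rangle=\langle\xi\otimes\xi,\wh J\zeta\otimes\zeta'\rangle$.
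Hence $\norm{T'P'-\Pi}\le\eps$.
Conjugation by $J$ fixes $T'$ and $\Pi$ and exchanges $P'$ with $P$.
Therefore
\begin{equation}\label{eq:rankone}
 \norm{T'P'-\Pi}\le\eps,\qquad \norm{T'P-\Pi}\le\eps .
\end{equation}

\emph{Improved invariance.}
Define $Z:\cH\to\cH\otimes\cH$ by $Z\eta=(W^*-1)(\eta\otimes\xi)$.
Then $Z^*Z=2(1-b)$.
By \eqref{eq:right},
\begin{align*}
 \Delta(P)Z\eta&=W^*(\eta\otimes\xi)-\Delta(P)(\eta\otimes\xi),\\
 (1\otimes P')Z\eta&=\Delta(P)(\eta\otimes\xi)-\eta\otimes\xi .
\end{align*}
Thus $Z=\Delta(P)Z+(1\otimes P')Z$.
Since $1\otimes T'$ commutes with $W$, it follows that
\begin{equation}\label{eq:split}
 (1\otimes T')Z=W^*(1\otimes T'P)WZ+(1\otimes T'P')Z .
\end{equation}
If both $T'P$ and $T'P'$ are replaced by $\Pi$, the right side sends $\eta$ to
\[
 W^*((1-b)\eta\otimes\xi)+(b-1)\eta\otimes\xi=Z(1-b)\eta .
\]
The left side sends $\eta$ to $(W^*-1)(\eta\otimes\Lambda(b))$.
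So \eqref{eq:rankone} and \eqref{eq:split} give
\[
 \norm{(W^*-1)(\eta\otimes\Lambda(b))}\le2\eps\norm{Z\eta}+\norm{Z(1-b)\eta}.
\]
Take $\eta=\Lambda(P_1)$.
By \eqref{eq:round},
\[
 \norm{Z\eta}^2=2\varphi(P_1(1-b))\le4\eps^2,\qquad
 \norm{Z(1-b)\eta}^2=2\varphi(P_1(1-b)^3)\le64\eps^4 .
\]
Hence $\norm{(W^*-1)(\Lambda(P_1)\otimes\Lambda(b))}\le12\eps^2$.
Replacing $\Lambda(b)$ by $\Lambda(P_1)$, we obtain
\[
 \varphi(P_1)\,\eps(P_1)\le12\eps^2+2\sqrt8\,\varphi(P_1)^{1/2}\eps^{3/2}.
\]
For $\eps\le1/200$ this implies $\eps(P_1)\le7\eps^{3/2}\le\eps/2$.
\end{proof}

\begin{theorem}[Stability]\label{thm:stable}
Suppose that $\G$ has trivial scaling group and that $P$ is admissible with $\eps(P)\le1/200$.
Then there is a unit vector $\xi$ such that
\[
 W(\xi\otimes\xi)=\xi\otimes\xi,\qquad \norm{\xi-\xi_P}\le6\eps(P).
\]
\end{theorem}

\begin{proof}
Starting from $P_0=P$, Lemma \ref{lem:step} produces admissible projections $P_k$ with $\eps(P_k)\le2^{-k}\eps(P)$ and $\norm{\xi_{P_{k+1}}-\xi_{P_k}}\le3\cdot2^{-k}\eps(P)$.
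Take $\xi=\lim_k\xi_{P_k}$.
\end{proof}

\subsection{The gap theorem}

\begin{theorem}\label{thm:gap}
There is an absolute constant $c>0$ with the following property.
For every locally compact quantum group $\G$ with trivial scaling group and every $1<p<2$, the following are equivalent:
\begin{enumerate}
\item $\G$ has a group-like projection with finite Haar weight;
\item $C_p(\G)=1$;
\item $C_p(\G)>1-c\,\vartheta_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (3)$\Rightarrow$(1) remains to be proved.
We show that there is an absolute $\eps>0$ such that the existence of an $\eps$-triple implies (1).
By Proposition \ref{prop:triple}, we may then take $c=\eps^2/4$.
All implied constants below are absolute, and $\eps$ is assumed sufficiently small.

\emph{An almost idempotent state.}
Let $(\eta,\alpha,\beta)$ be an $\eps$-triple, and put $\mu=\omega_\eta$ on $\cM$.
Then $\omega_{\wh J\eta}=\mu R$.
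By \eqref{eq:transpose},
\[
 \norm{W(\wh J\eta\otimes\eta)-\wh J\alpha\otimes\beta}\le\eps .
\]
As in \eqref{eq:absorb}, the state $\rho_0=\mu R*\mu$ therefore satisfies $\norm{\rho_0-\omega_\beta}\le2\eps$.
Together with \eqref{eq:absorb}, this gives $\norm{\mu*\rho_0-\mu}\le4\eps$.
Convolving on the left with $\mu R$, we get
\[
 \norm{\rho_0*\rho_0-\rho_0}\le4\eps .
\]
Also $\rho_0R=\rho_0$.
By Lemma \ref{lem:idem}(1), $\rho_0(E)\ge1-8\eps$.
Hence $\rho=\rho_0(E\cdot E)/\rho_0(E)$ is a normal state with
\[
 \rho R=\rho,\qquad \rho(E)=1,\qquad \norm{\rho*\rho-\rho}=O(\eps^{1/2}).
\]

\emph{A projection in the dual.}
The operator $T=\lambda(\rho)$ is self-adjoint, and it is invariant under $\wh R$ and $\wh\sigma$.
So is $Q=\mathbf 1_{[1/2,1]}(T)$, and $\norm{T-Q}=O(\eps^{1/2})$.

We check that $Q\ne0$.
The spectrum of $\rho$ in the unitization of $\cM_*$ lies within $O(\eps^{1/2})$ of $\{0,1\}$.
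It contains $1$, because $\omega\mapsto\omega(1)$ is a character.
The Riesz idempotent of the part near $1$ is thus a nonzero element of $\cM_*$.
Its image under the injective map $\lambda$ is $Q$.

Lemma \ref{lem:idem}(2) and \eqref{eq:defect}, the latter applied to $\wh\G$, now give $0<\wh\varphi(Q)<\infty$ and $\eps(Q)=O(\eps^{1/4})$.

\emph{An admissible projection.}
The first identity in \eqref{eq:dualmod}, applied to $\wh\G$, shows that $Q$ commutes with $\wh\delta^{it}$, and hence with $\wh E$.
By \eqref{eq:absorb} and Lemma \ref{lem:idem}(1), $\mu_Q(\wh E)\ge1-4\eps(Q)$.
Thus $Q\wh E$ is admissible for $\wh\G$, and
\[
 \xi_{Q\wh E}=\wh E\xi_Q/\|\wh E\xi_Q\|,\qquad \eps(Q\wh E)=O(\eps^{1/8}).
\]
For small $\eps$, Theorem \ref{thm:stable} gives a unit vector $\xi$ with $\wh W(\xi\otimes\xi)=\xi\otimes\xi$.
Then $(\xi,\xi,\xi)$ is a $0$-triple, and Proposition \ref{prop:exact} yields (1).
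\end{proof}

The group $\R$ shows that the bound in (3) cannot be lowered below $B_p$.
In particular, the order $\vartheta_p\asymp2-p$ of the gap is optimal as $p\to2$.
Two questions remain open.
We do not know whether the bound in (3) can be taken equal to $B_p$.
We also do not know whether (2) and (3) remain equivalent when the scaling group is nontrivial.

\section{Bicrossed products of solvable Lie groups}

\subsection{Background}

Let $\Gamma$ and $N$ be connected, simply connected, unimodular, solvable Lie groups of dimensions $m$ and $n$.
Let $\Gamma$ act smoothly on $N$ by automorphisms $a\mapsto s\cdot a$ that preserve Haar measure.
Let $\chi_s(a,b)$ and $\upsilon_{s,t}(a)$ be smooth $\T$-valued functions of $s,t\in\Gamma$ and $a,b\in N$, equal to one whenever an argument is the identity.
Assume that each $\chi_s$ is a $2$-cocycle on $N$ and that
\begin{align*}
 \chi_{st}(a,b)\upsilon_{s,t}(ab)&=\chi_s(t\cdot a,t\cdot b)\chi_t(a,b)\upsilon_{s,t}(a)\upsilon_{s,t}(b),\\
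 \upsilon_{rs,t}(a)\upsilon_{r,s}(t\cdot a)&=\upsilon_{r,st}(a)\upsilon_{s,t}(a).
\end{align*}
Let $\cM_s$ be the twisted group von Neumann algebra of $N$, generated by unitaries with $u_s(a)u_s(b)=\chi_s(a,b)u_s(ab)$.
On $\cM=\int_\Gamma^\oplus\cM_s\,ds$, the comultiplication is given fiberwise by
\[
 u_{st}(a)\longmapsto\upsilon_{s,t}(a)\,u_s(t\cdot a)\otimes u_t(a).
\]
This is the cocycle bicrossed product of Vaes and Vainerman \cite[Theorem 2.13 and Section 4]{VV} in which $N$ acts trivially on $\Gamma$.
Its Haar weight is the integral of the canonical traces of the fibers.
For a coefficient function $f$, put $L(f)_s=\int_Nf(a,s)u_s(a)\,da$.
Then $\Lambda(L(f))=f\in L^2(N\times\Gamma)$.

Kahng's quantum groups, in the coordinates of \cite[Section 6.1]{WY}, are obtained as follows.
Take $\Gamma=\R$, $N=\R^k\times\R^k$, $\upsilon=1$, and a skew-symmetric matrix $\Theta$, and put
\[
 s\cdot(x,y)=(x+s\Theta y,y),\qquad
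 \chi_s((x,y),(x',y'))=e^{-2\pi i(sx\cdot y'+s^2\Theta y\cdot y'/2)} .
\]

Formula \eqref{eq:conv} gives
\begin{equation}\label{eq:adj}
 \bigl(\lambda(L(f)\varphi)^*g\bigr)(a,t)=\int_\Gamma\overline{f(t\cdot a,s)}\,\upsilon_{s,t}(a)\,g(a,st)\,ds .
\end{equation}
Define $(\pi(F)g)(a,t)=F(t\cdot a)g(a,t)$ and $(v_s^*g)(a,t)=\upsilon_{s,t}(a)g(a,st)$.
Then
\[
 \lambda(L(f)\varphi)=\wh L(f):=\int_\Gamma v_s\,\pi(f(\cdot,s))\,ds,\qquad
 v_sv_t=v_{st}\,\pi(\overline{\upsilon_{s,t}}).
\]
Thus $\wh\cM$ is a twisted crossed product of $L^\infty(N)$ by $\Gamma$.
Its Haar weight is the canonical trace, and $\wh\Lambda(\wh L(f))=f$.

\subsection{A sharp estimate for solvable actions}

The next lemma is due to Wu and Yang; see \cite[Lemma 6.1]{WY} for commutative $\cN$ and \cite[Section 3]{WYLie} for noncommutative coefficients.
We recall their proof, which uses the following inequality of Qiu and Xiong \cite[Lemma 3.4]{QX}, in the form given in \cite[Section 6.2]{WY}.
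For a semifinite trace and $\Omega(Y)=\norm Y_{p'}^p$,
\begin{equation}\label{eq:hess}
 D^2\Omega(Y)[Z,Z]\ge(p-1)D^2\Omega(Y)[iZ,iZ]\qquad(Y\ne0).
\end{equation}

\begin{lemma}\label{lem:line}
Let $\R$ act on a semifinite von Neumann algebra $\cN$, preserving a given normal semifinite faithful trace.
Let $w_t$ be the canonical unitaries of $\cN\rtimes\R$, and put $K(h)=\int w_th_t\,dt$.
Then, for the dual trace,
\[
 \norm{K(h)}_{p'}\le B_p\norm h_{L^p(\R;L^{p'}(\cN))}.
\]
\end{lemma}

\begin{proof}
Interpolation between $p=1$ and $p=2$ gives the estimate with constant one.
We may therefore assume that $h$ is nonzero, continuous, and compactly supported.
Put $V(a,b)=\Omega(K(h_te^{-at^2+bt}))$.
The dual action multiplies $h_t$ by $e^{irt}$ and preserves $\Omega$.
Differentiating this invariance twice in $r$ and using \eqref{eq:hess} gives $\partial_b^2V+p\,\partial_aV\ge0$.
Integration against the heat kernel yields, with $g_A(t)=e^{-At^2}$,
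\[
 \norm{K(h)}_{p'}\le\left((pA/\pi)^{1/2}\int_\R\norm{K(h_t\,g_A(t-s))}_{p'}^p\,ds\right)^{1/p}.
\]
By the estimate with constant one, replacing $h_t$ by $h_s$ changes the right side by at most
\[
 \left((pA/\pi)^{1/2}\int_\R e^{-pAr^2}\norm{h(\cdot+r)-h}^p_{L^p(\R;L^{p'}(\cN))}\,dr\right)^{1/p},
\]
which tends to zero as $A\to\infty$.
Bilinear interpolation between the exponents $2$ and $\infty$ gives $\norm{K(h_s\,g_A(t-s))}_{p'}\le\norm{\wh g_A}_{p'}\norm{h_s}_{p'}$, where the Fourier kernel is $e^{-2\pi it\zeta}$.
Finally, $(pA/\pi)^{1/(2p)}\norm{\wh g_A}_{p'}=B_p$.
\end{proof}

\begin{lemma}\label{lem:solv}
Let $\Gamma$ be as above, acting smoothly on a manifold $X$ and preserving a measure.
Let $\cR$ be the crossed product of $L^\infty(X)$ by $\Gamma$, twisted by a smooth normalized cocycle $\kappa$, so that $v_sv_t=v_{st}\kappa_{s,t}$.
Then, for the canonical trace,
\[
 \norm{\int_\Gamma v_sf_s\,ds}_{p'}\le B_p^{m}\left(\int_\Gamma\norm{f_s}^p_{L^{p'}(X)}\,ds\right)^{1/p}.
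\]
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial.
Write $\Gamma=\R\ltimes\Gamma'$, with $\Gamma'$ normal, connected, and simply connected.
Since $\Gamma$ is unimodular, so is $\Gamma'$, and conjugation by $\R$ preserves its Haar measure.

On the subgroup $\R$, put
\[
 k_t=\exp\int_0^t\partial_r\log\kappa_{r,u}\big|_{r=0}\,du .
\]
Differentiating the cocycle identity in its first variable and integrating in the second gives
\[
 \kappa_{t,u}(x)\,k_t(u\cdot x)\,k_u(x)=k_{t+u}(x).
\]
Hence $w_t=v_tk_t$ is a one-parameter unitary group.
It normalizes the twisted crossed product $\cR'$ of $L^\infty(X)$ by $\Gamma'$ and preserves its trace.
Comparing the GNS representations on $L^2(X\times\Gamma)$ identifies $\cR$ with $\cR'\rtimes\R$ and its trace with the dual trace.
For $s'\in\Gamma'$, the unitary $v_{ts'}$ is $w_tv_{s'}$ times a function of modulus one.
Apply Lemma \ref{lem:line} with $\cN=\cR'$, and then the induction hypothesis for each $t$.
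\end{proof}

\subsection{The sharp constant}

The lower bound below follows the contraction argument of Cowling, Martini, M\"uller, and Parcet \cite{CMMP}.

\begin{theorem}\label{thm:solv}
For the bicrossed product $\G$ defined above and every $1<p<2$,
\[
 C_p(\G)=B_p^{\dim\Gamma+\dim N}.
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.}
Apply Lemma \ref{lem:solv} to $N$ acting on a point, with cocycle $\chi_s$.
By duality and the Plancherel identity, $\norm{f(\cdot,s)}_{p'}\le B_p^n\norm{L(f)_s}_p$.
A second application, to $\wh\cM$, gives
\[
 \|\wh L(f)\|_{p'}\le B_p^m\left(\int_\Gamma\norm{f(\cdot,s)}_{p'}^p\,ds\right)^{1/p}\le B_p^{m+n}\norm{L(f)}_p .
\]
This holds on the span of the products $L(f_1)L(f_2)$ with $f_1,f_2\in C_c(N\times\Gamma)$, which is dense in $L^p(\cM)$.

\emph{Lower bound.}
Use exponential coordinates $(a,s)\in\R^n\times\R^m$ near the identity, with Haar densities equal to one at the origin.
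For $f,g\in C_c^\infty(\R^{n+m})$, put $f^\eps=f(\cdot/\eps)$, $g^\eps=g(\cdot/\eps)$, and
\[
 X_\eps=\eps^{-n}L(f^\eps),\qquad Y_\eps=\eps^{-m}\wh L(g^\eps).
\]
These operators are uniformly bounded as $\eps\to0$.
In the rescaled coordinates the group laws tend to addition, the action tends to the trivial one, and the cocycles and Haar densities tend to one, uniformly on compact sets.
Hence the rescaled coefficient of $(X_\eps^*X_\eps)^k$ has support in a fixed compact set and converges uniformly to the corresponding Euclidean convolution in $a$.
The same holds for $Y_\eps$, with convolution in $s$.

Let $\F_a$ and $\F_s$ be the partial Euclidean Fourier transforms.
For integers $k\ge1$ we obtain
\[
 \eps^{n-m}\varphi((X_\eps^*X_\eps)^k)\to\int|\F_af|^{2k},\qquad
 \eps^{m-n}\wh\varphi((Y_\eps^*Y_\eps)^k)\to\int|\F_sg|^{2k}.
\]
Uniform polynomial approximation of $t^{p-1}$ on a bounded interval extends both limits to $k=p$.
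Moreover $\langle\Lambda(X_\eps^*X_\eps),\wh\Lambda(Y_\eps^*Y_\eps)\rangle\to\langle F,G\rangle$, where $\F_aF=|\F_af|^2$ and $\F_sG=|\F_sg|^2$.
The powers of $\eps$ cancel in the product of the two $L^p$-norms, so \eqref{eq:pair} gives
\[
 |\langle F,G\rangle|\le C_p(\G)\norm{\F_aF}_p\norm{\F_sG}_p .
\]
By approximation this remains true for Schwartz functions $f$ and $g$.
Let $\gamma(z)=e^{-\pi|z|^2}$ on $\R^{n+m}$, and choose $\F_af=\gamma^{1/2}$ and $\F_sg=\gamma^{(p'-1)/2}$.
Then $F=\gamma$ and $\langle F,G\rangle=\int\gamma^{p'}$.
Therefore $C_p(\G)\ge\norm\gamma_{p'}/\norm\gamma_p=B_p^{m+n}$.
\end{proof}

\section{The Baaj--Skandalis $ax+b$ group}

For locally compact groups, a closed copy of $\R$ forces $C_p\le B_p$, by the closed-subgroup comparison in \cite{WYLie}.
In this section we show that this fails for quantum groups.

\subsection{Background}

Take $N=\Gamma=\R^\times$, with Haar measures $da/|a|$ and $ds/|s|$ and with the mutual actions
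\[
 \alpha_a(s)=a(s-1)+1,\qquad \beta_s(a)=\frac{sa}{a(s-1)+1}.
\]
Their bicrossed product $\G$, with trivial cocycles, is the example of Baaj and Skandalis described in \cite[Section 5]{VV}.
Here $\cM=L^\infty(\Gamma)\rtimes_\alpha N$ and $\wh\cM=L^\infty(N)\rtimes_\beta\Gamma$, and the Haar weights are the dual weights.
The group $\wh N\cong\R\times\mathbb Z/2$ is a closed quantum subgroup of $\G$.

The comultiplication sends $F\in L^\infty(\Gamma)$ to $F(st)$, and it sends $u_a$ to $(1\otimes u_a)u_{\beta_t(a)}$, where $t$ is the variable of the second copy of $\Gamma$.
Put $L(f)=\int u_af(a,\cdot)\,da/|a|$.
Then \eqref{eq:adj} holds with $\upsilon=1$ and $t\cdot a=\beta_t(a)$.
As before, $\lambda(L(f)\varphi)=\wh L(f)$ and $\Lambda(L(f))=\wh\Lambda(\wh L(f))=f$.

Both actions are free and transitive off a null set.
Their invariant measures are $ds/|s-1|$ and $da/|a(1-a)|$.
Thus $\cM$ and $\wh\cM$ are the algebras of all bounded operators on the corresponding $L^2$-spaces.
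In these realizations $L(f)$ and $\wh L(f)$ have the kernels
\[
 k(\alpha_a(s),s)=f(a,s),\qquad \wh k(\beta_s(a),a)=f(a,s).
\]
Comparing Hilbert--Schmidt norms with $\norm f_2$ gives $\varphi=\Tr(D\,\cdot)$ and $\wh\varphi=\Tr(\wh D\,\cdot)$, where
\[
 D(s)=|s-1|/|s|,\qquad \wh D(a)=|1-a| .
\]
The norms in the Hausdorff--Young inequality are therefore the Schatten norms $\|kD^{1/p}\|_p$ and $\|\wh k\wh D^{1/p'}\|_{p'}$.

\subsection{The sharp constant}

\begin{theorem}\label{thm:axb}
For this quantum group, $C_p(\G)=1$ for every $1<p<2$.
The constant is not attained, and there is no group-like projection with finite Haar weight.
\end{theorem}

\begin{proof}
Let $f$ be the indicator function of the set
\[
 2\le s\le2+\eps,\qquad \eps^2\le\alpha_a(s)\le2\eps^2 .
\]
Then $k$ is the indicator function of a rectangle, so $L(f)$ has rank one.
It belongs to $\cT^2$, because $D$ and $D^{-1}$ are bounded on both sides of the rectangle.
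The rectangle has measure asymptotic to $\eps^3$, and $D(s)=\frac12+O(\eps)$ on it.
Hence
\[
 \|kD^{1/p}\|_p\sim2^{-1/p}\eps^{3/2},\qquad \norm f_2^2\sim\eps^3/2 .
\]

On the support of $f$ we have $a=(\alpha_a(s)-1)/(s-1)=-1+O(\eps)$, so $\wh D(a)=2+O(\eps)$.
Thus $\wh k$ is the indicator function of a set $A$ whose measure is $|A|\sim\eps^3/4$.
Since $\beta_s(a)=sa/\alpha_a(s)$, this set lies in a rectangle $A'$ of the form
\[
 \frac{1-O(\eps)}{\eps^2}\le-\beta_s(a)\le\frac{2+O(\eps)}{\eps^2},\qquad
 \frac{1-2\eps^2}{1+\eps}\le-a\le1 .
\]
For the measure $da/|a(1-a)|$, its sides have sizes asymptotic to $\eps^2/2$ and $\eps/2$.
So $|A'|\sim\eps^3/4$ as well.
Testing against the indicator functions of the two sides gives
\[
 \|\wh k\wh D^{1/p'}\|_{p'}\ge\|\wh k\wh D^{1/p'}\|_\infty
 \ge(2-O(\eps))^{1/p'}\frac{|A|}{|A'|^{1/2}}\sim2^{-1/p}\eps^{3/2}.
\]
Letting $\eps\to0$ proves that $C_p(\G)=1$.

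The functions $|s|^{it}$ form a group-like flow in $\cM$ with no nonzero fixed vector.
The remaining assertions follow from Corollary \ref{cor:absence}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} S. Baaj, E. Blanchard, and G. Skandalis, \emph{Unitaires multiplicatifs en dimension finie et leurs sous-objets}, Ann. Inst. Fourier \textbf{49} (1999), 1305--1344.

\bibitem{Bab} K. I. Babenko, \emph{An inequality in the theory of Fourier integrals}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 531--542.

\bibitem{Bec} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. \textbf{102} (1975), 159--182.

\bibitem{Cas} M. Caspers, \emph{The $L^p$-Fourier transform on locally compact quantum groups}, J. Operator Theory \textbf{69} (2013), 161--193.

\bibitem{Coo} T. Cooney, \emph{A Hausdorff--Young inequality for locally compact quantum groups}, Internat. J. Math. \textbf{21} (2010), 1619--1632.

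\bibitem{CMMP} M. Cowling, A. Martini, D. M\"uller, and J. Parcet, \emph{The Hausdorff--Young inequality on Lie groups}, Math. Ann. \textbf{375} (2019), 93--131.

\bibitem{Fou} J. J. F. Fournier, \emph{Sharpness in Young's inequality for convolution}, Pacific J. Math. \textbf{72} (1977), 383--397.

\bibitem{JLW} C. Jiang, Z. Liu, and J. Wu, \emph{Block maps and Fourier analysis}, arXiv:1706.03551.

\bibitem{KS} P. Kasprzak and P. M. So{\l}tan, \emph{The lattice of idempotent states on a locally compact quantum group}, arXiv:1802.03953.

\bibitem{Kaz} D. Kazhdan, \emph{On $\varepsilon$-representations}, Israel J. Math. \textbf{43} (1982), 315--323.

\bibitem{KV} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000), 837--934.

\bibitem{KVvN} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

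\bibitem{LWW} Z. Liu, S. Wang, and J. Wu, \emph{Young's inequality for locally compact quantum groups}, J. Operator Theory \textbf{77} (2017), 109--131.

\bibitem{LW} Z. Liu and J. Wu, \emph{Extremal pairs of Young's inequality for Kac algebras}, Pacific J. Math. \textbf{295} (2018), 103--121.

\bibitem{QX} H. Qiu and X. Xiong, \emph{Noncommutative sharp Hausdorff--Young inequality}, arXiv:2609.10424.

\bibitem{Rus} B. Russo, \emph{The norm of the $L^p$-Fourier transform on unimodular groups}, Trans. Amer. Math. Soc. \textbf{192} (1974), 293--305.

\bibitem{Terp} M. Terp, \emph{Interpolation spaces between a von Neumann algebra and its predual}, J. Operator Theory \textbf{8} (1982), 327--360.

\bibitem{VV} S. Vaes and L. Vainerman, \emph{Extensions of locally compact quantum groups and the bicrossed product construction}, Adv. Math. \textbf{175} (2003), 1--101.

\bibitem{WY} J. Wu and F. Yang, \emph{Sharp Hausdorff--Young inequalities for some locally compact quantum groups}, arXiv:2611.05863.

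\bibitem{WYLie} J. Wu and F. Yang, \emph{Sharp Hausdorff--Young inequalities for solvable and semisimple Lie groups}, arXiv:2611.02597.

\bibitem{WYSc} J. Wu and F. Yang, \emph{Scaling Fourier inequalities for locally compact quantum groups}, arXiv:2611.19855.

\end{thebibliography}
\end{document}
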